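\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.15in]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\B}{\mathbf{B}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator*{\colim}{colim}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{mainthm}{Main Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{defB}{Definition of $\B_{\J}$}
\newtheorem{remark}[theorem]{Remark}

\title{Cobordism groups of singular maps without the h-principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\J$ be an open, contact invariant family of singularity types of maps of
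dimension $d$, containing the folds if $d\ge 0$. By a theorem of Sadykov, the
cobordism group of maps with only $\J$-singularities into a closed manifold $W$
is isomorphic to $[W,\Omega^\infty\B_\J]$, where $\B_\J$ is a Thom spectrum built
from Taylor series of $\J$-germs. We give a short proof based on transversality,
Morse functions and the Pontrjagin--Thom construction. It uses no h-principle and
no group completion theorem, and it works for every dimension of $W$.
\end{abstract}

\maketitle

\section{Introduction}

The \emph{dimension} of a smooth map $V\to W$ is the integer $d=\dim V-\dim W$,
which may have either sign. Fix $d$ and a family $\J$ of singularity types. A map
all of whose singular points have types in $\J$ is called a \emph{$\J$-map}. Two
$\J$-maps of closed manifolds to a closed manifold $W$ are \emph{$\J$-cobordant}
if they are the ends of a $\J$-map of a compact manifold to $W\times[0,1]$ which
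is a product near the ends. Under disjoint union the cobordism classes form a
monoid. Its Grothendieck group is denoted by $B(W;\J)$.

Sadykov \cite{Sa} proved that, under mild hypotheses, $B(W;\J)$ is a generalized
cohomology group of $W$. By the Pontrjagin--Thom construction, an element of this
cohomology group is a $\J$-map with superfluous coordinates, that is, a $\J$-map
$V\times\R^r\to W\times\R^r$ defined near $V\times\{0\}$. The difficulty is to
get rid of these coordinates. In \cite{Sa} this is achieved by the h-principle
for $\J$-maps of closed manifolds. Here we remove them by hand, one at a time.

To see how, take a $\J$-map $F\colon V\times\R\to W\times\R$, and let $u$ and $s$
be the last coordinates of the source and the target. If $u$ is locally the
pullback of a function that increases with $s$, then $F$ restricts on $\{u=0\}$
to a $\J$-map to $W$. Suppose that the target is covered by open sets $U_i$, and
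that for each $i$ the image of some level $\{u=c_i\}$ misses $U_i$. If
$\{\lambda_i\}$ is a subordinate partition of unity, then the function
\begin{equation}\label{eq:key}
   \tilde u=\sum_i(\lambda_i\circ F)\,\sign(u-c_i)
\end{equation}
is smooth, can take the place of $u$, and is locally pulled back from the target.
An isotopy of the target makes the local functions increase with $s$ along their
zero sets, except near finitely many points. For $d<0$, general position provides
the cover and keeps these points out of the way. For $d\ge 0$, both things are
arranged by surgery on regular fibers, which creates only folds.

\subsection*{Structure of the paper}
Section~\ref{s:results} states the theorem and discusses earlier proofs.
Section~\ref{s:rel} fixes the conventions on singularities.
Section~\ref{s:framed} describes $[W,\Omega^\infty\B_\J]$ in terms of framed maps.
The isotopy is constructed in Section~\ref{s:compr}, and the cover in
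Section~\ref{s:cut}. They are combined in Section~\ref{s:destab}, which completes
the proof. Section~\ref{s:app} applies the construction to inverse elements.

\section{Results}\label{s:results}

\begin{defB}
Write $EO_t\to BO_t$ for the universal bundle of rank $t$. A point of the space
$S_t$ consists of a point $b\in BO_t$ and the Taylor series of a $\J$-germ
$(\R^{t+d},0)\to(EO_t|b,0)$. Forgetting the series gives a bundle
$\pi\colon S_t\to BO_t$, and $f\mapsto f\times\id_\R$ gives maps $S_t\to S_{t+1}$.
The Thom spaces $T\pi^*EO_t$, placed in degrees $t+d$, form the spectrum $\B_\J$.
\end{defB}

\begin{mainthm}
Let $\J$ be an open $\K$-invariant family of singularity types of maps of
dimension $d$. If $d\ge0$, suppose that $\J$ contains the folds. Then for every
closed manifold $W$ the monoid of $\J$-cobordism classes of $\J$-maps to $W$ is a
group, and
\[
   B(W;\J)\cong[W,\Omega^\infty\B_\J].
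\]
\end{mainthm}

\begin{remark}
This is the Main Theorem of \cite{Sa}, without the assumption made there that
$\dim W>1$ when $d\ge0$. That assumption is also absent from \cite{Sa2}.
\end{remark}

\begin{remark}
Besides the Pontrjagin--Thom construction \cite{St}, we use only basic
differential topology \cite{Hi}: the Sard and transversality theorems, tubular
neighborhoods, the existence of Morse functions, and the local triviality of
proper submersions.
\end{remark}

\subsection*{Related constructions}
The case of immersions is due to Wells \cite{We}. The proof in \cite{Sa}, like
that of a related theorem of Ando \cite{An2}, rests on the relative h-principle
for $\J$-maps, which goes back to Eliashberg \cite{El1,El2}, du Plessis \cite{Pl}
and Ando \cite{An1}. For $d<0$ and stable singularities, Sz\H ucs \cite{Sz} gave
a proof through a stratified version of the compression theorem of Rourke and
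Sanderson \cite{RS}. Later Sadykov \cite{Sa2} obtained an equivalence of
cohomology theories, a stronger statement which we do not reprove. That argument
avoids the h-principle for closed manifolds. It combines Gromov's h-principle for
open manifolds with a destabilization lemma, Segal's $\Gamma$-spaces, and sheaf
models in the style of Galatius, Madsen, Tillmann and Weiss \cite{GMTW}.

Several of our ingredients come from these papers. The passage through framed
maps and the form of Theorem~\ref{t:destab} are due to Sz\H ucs, although our
framed maps need not have the local product structure that he requires. The use
of a flow in Lemma~\ref{l:compr} is the idea of Rourke and Sanderson. Covers with
a regular level over each open set appear in \cite{GMTW}, and Morse singularities
are used to make holes in fibers in \cite{Sa2}. What appears to be new is
formula~\eqref{eq:key}, together with the observation that after it compression
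is obstructed at only finitely many points. This replaces both the h-principle
and the group completion.

\section{Differential relations}\label{s:rel}

Manifolds are smooth and unoriented, and maps are smooth. As in \cite{Sa}, the
family $\J$ is given by subsets $R_n$ of the spaces of $k$-jets of germs
$(\R^{n+d},0)\to(\R^n,0)$. We allow $k=\infty$, with the topology of
coefficientwise convergence. The sets $R_n$ are open, contain the regular jets,
and are invariant under the contact group $\K$. This group changes coordinates in
the source, and changes coordinates in the target in a way that may depend on the
source point. Finally, $f$ lies in $R_n$ if and only if $f\times\id_\R$ lies in
$R_{n+1}$.

A map is a $\J$-map at a point if its jet there lies in the appropriate $R_n$.
The set of such points is open, and a small compactly supported perturbation of a
$\J$-map is a $\J$-map. A \emph{fold} is a germ equivalent to
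$(x,z)\mapsto(x,\mu(z))$, where $\mu$ is a nondegenerate quadratic form in $d+1$
variables. Contact invariance enters through the following standard fact.

\begin{lemma}\label{l:slice}
Let $F\colon M\to X$ be transverse to a submanifold $H\subset X$ at
$m\in F^{-1}(H)$. Then $F$ is a $\J$-map at $m$ if and only if its restriction
$F^{-1}(H)\to H$ is.
\end{lemma}

\begin{proof}
In suitable coordinates $H=\{y=0\}$ and $F(v,y)=(f(v,y),y)$. Write
$f(v,y)=f(v,0)+A(v,y)y$. Then $F$ is obtained from $(f(v,0),y)$ by the linear
automorphism $(w,y')\mapsto(w+A(v,y)y',y')$ of the target, which is a contact
equivalence.
\end{proof}

\section{Cobordism groups of framed maps}\label{s:framed}

\begin{definition}
An \emph{$r$-framed $\J$-map} to $W$ is a triple $(M,F,h)$, where
$F\colon M\to W\times\R^r$ is a $\J$-map and $h\colon M\to\R^r$ is a map with
compact zero set $V$. We call $V$ the \emph{core}, and identify a triple with its
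restriction to any neighborhood of the core. A \emph{cobordism} is a triple of
the same kind for $W\times[0,1]$ which, over a collar of each end, is the product
of a triple for $W$ with an interval. The monoid of cobordism classes is denoted
by $B_r(W)$.
\end{definition}

Thus $B_0(W)$ is the monoid in the Main Theorem. The \emph{suspension}
\[
 \Sigma\colon B_{r-1}(W)\longrightarrow B_r(W),\qquad
 (M,F,h)\longmapsto(M\times\R,\ F\times\id_\R,\ h\times\id_\R),
\]
is a homomorphism.

By Lemma~\ref{l:slice}, a homotopy $(F_\tau,h_\tau)$ gives a cobordism whenever
the zero sets of the maps $h_\tau$ stay in a compact set and each $F_\tau$ is a
$\J$-map along $h_\tau^{-1}(0)$. In particular, we may shrink $M$ so that $h$ is a
proper map to a small open ball, subtract a small regular value from $h$, and
shrink again. Then $h$ is a proper submersion to an open ball about $0$, and we
call the triple \emph{regular}. A cobordism between regular triples can be made
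regular without changing it near the ends.

\begin{proposition}\label{p:PT}
There is an isomorphism $[W,\Omega^\infty\B_\J]\cong\colim_r B_r(W)$.
\end{proposition}

\begin{proof}
Let $r=t+d$. The Pontrjagin--Thom construction identifies
$[W,\Omega^rT\pi^*EO_t]$ with the set $A_r$ of cobordism classes of closed
submanifolds $V\subset W\times\R^r$ of codimension $t$, equipped with a lift to
$S_t$ of the map classifying the normal bundle $\nu$. Such a lift is a continuous
family of Taylor series of $\J$-germs
\[
   \phi_v\colon(\R^r,0)\longrightarrow(\nu_v,0),\qquad v\in V.
\]
We may use smooth families of germs instead. Indeed, $\J$ is open and $V$ is
compact, so a family of series or of germs can be linearly deformed, within $\J$,
to a smooth approximation of its truncation of high order.

Identify $\nu$ with a tubular neighborhood of $V$, with projection $q$. To
$(V,\phi)$ we assign the triple
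\begin{equation}\label{eq:taut}
   M=V\times\R^r,\qquad F(v,y)=\phi_v(y),\qquad h(v,y)=y.
\end{equation}
The map $F$ is transverse to each fiber $\nu_v$ and restricts over it to
$\phi_v$, so it is a $\J$-map near the core. This defines maps $A_r\to B_r(W)$
compatible with suspension and addition. It suffices to show that they are
bijective for large $r$.

The core $V$ of a regular triple has dimension $\dim W+d$, whatever $r$ is. For
large $r$ a small perturbation therefore makes $F|V$ an embedding. The map
$(q\circ F,h)\colon M\to V\times\R^r$ is a diffeomorphism near $V$, because it is
the identity on $V$ and $h$ is a submersion. In these coordinates $F$ sends
$\{v\}\times\R^r$ to $\nu_v$, so the triple has the form~\eqref{eq:taut}, and the
$\phi_v$ are $\J$-germs by Lemma~\ref{l:slice}. This proves surjectivity. The
same argument applied to a cobordism, with the embedding and the tubular
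neighborhood already given near its ends, proves injectivity.
\end{proof}

It remains to prove that every suspension $\Sigma$ is bijective. From now on
$r\ge1$, and $W$ is connected, which is no loss of generality. We write
$X=W\times\R^r$, denote by $s$ the last coordinate of $X$, and split $h=(h',u)$,
where $u$ is the last component of $h$.

\section{Compression}\label{s:compr}

\begin{lemma}\label{l:compr}
Let $\xi$ be a vector field on $X$ such that $ds(\xi)=1$ everywhere and
$\xi=\partial_s$ outside a compact set. Suppose that near each point $m$ of the
core we have $u=\rho\circ F$, for some function $\rho$ with $d\rho(\xi)>0$ at
$F(m)$. Then the class of $(M,F,h)$ is a suspension.
\end{lemma}

\begin{proof}
For $x\in W\times\R^{r-1}$, let $\Phi_\tau(x,s)$ be the point reached from $(x,0)$
in time $s$ by the flow of $(1-\tau)\partial_s+\tau\xi$. This is an isotopy of $X$
starting at the identity, and $\Phi_1$ takes $\partial_s$ to $\xi$. Replacing $F$
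by $\Phi_1^{-1}\circ F$ and $\rho$ by $\rho\circ\Phi_1$, we may assume that
$\xi=\partial_s$. Shrink $M$ so that the hypothesis holds at all its points and
$h$ is a proper map to a ball. Then subtract a small constant from $u$, and from
the functions $\rho$, to make $0$ a regular value of $u$.

Put $M'=u^{-1}(0)$, and let $F'\colon M'\to W\times\R^{r-1}$ be the composition of
$F$ with the projection. Near each point of $M'$ the map $F$ is transverse to the
hypersurface $H=\{\rho=0\}$, and $M'=F^{-1}(H)$. Moreover $H$ projects to
$W\times\R^{r-1}$ by a local diffeomorphism. By Lemma~\ref{l:slice},
$(M',F',h')$ is an $(r-1)$-framed $\J$-map.

To compare its suspension with $(M,F,h)$, take coordinates
$(m,u)\in M'\times\R$ near $M'$ and put
\[
  F_\tau(m,u)=F\bigl(m,(1-\tau)u\bigr)+\tau u\,\partial_s,\qquad
  h_\tau(m,u)=\bigl(h'(m,(1-\tau)u),\,u\bigr),
\]
where the addition translates the last coordinate. The core does not move. Along
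$M'$ we have $F_\tau=F$ and
$\partial_u(\rho\circ F_\tau)=1-\tau+\tau\,\partial_s\rho>0$. Hence $F_\tau$ is
transverse to $H$ and has the same restriction over $H$ as $F$. So it is a
$\J$-map along $M'$. Finally, $F_1(m,u)=(F'(m),\sigma(m)+u)$ with
$\sigma=s\circ F|M'$. Scaling $\sigma$ to zero deforms $F_1$ through $\J$-maps to
$F'\times\id_\R$.
\end{proof}

\section{Cutting the fibers}\label{s:cut}

Let $(M,F,h)$ be a regular triple. For a small $\eta>0$ consider the compact
manifold and the map
\[
   Z=\{h'=0,\ 0\le u\le\eta\},\qquad G=(F,u)\colon Z\longrightarrow X\times[0,\eta].
\]
The levels $V_c=h^{-1}(0,c)$ are closed manifolds, and $V_0$ is the core. All the
changes in this section take place where $u>0$. They leave a neighborhood of the
core intact, and so \emph{they do not affect the class of the triple}.

\begin{lemma}\label{l:surgery}
Let $D\subset X$ be an open ball, $D'$ a smaller concentric ball, and
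$0<a<b<\eta$. Suppose that
\[
   G^{-1}(D\times[a,b])=D\times N,\qquad G^{-1}(D\times\{a,b\})=D\times\partial N,
\]
where $N$ is a compact manifold and $F$ is the projection to $D$. Let $N'$ be a
compact manifold with $\partial N'=\partial N$ such that $N\cup N'$ is
null-cobordant. Then $(M,F,h')$ can be changed near a compact subset of
$D\times\Int N$ so that $F$ remains a $\J$-map, $h'$ remains a submersion, the new
part of $Z$ is mapped into $D$, and $D'\times N$ is replaced by $D'\times N'$.
\end{lemma}

On the new part of $Z$ we let $u$ be any function with values in $(a,b)$ that
agrees with the old one outside a compact set, and we extend it to $M$. Then $G$
changes only over $D\times(a,b)$.

\begin{proof}
The manifolds $N$ and $N'$ have dimension $d-r+1$. If this is negative, there is
nothing to do. Otherwise $d\ge0$, and $\J$ contains the folds.

The map $(F,h')$ is a submersion along $D\times\Int N$. So a neighborhood of this
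set in $M$ has coordinates $(x,z,y)\in D\times\Int N\times\R^{r-1}$, with $y$
small, in which $F=x$ and $h'=y$. Regard a null-cobordism of $N\cup N'$ as a
cobordism $C$ from $N$ to $N'$ with side boundary $\partial N\times[0,1]$. Choose
\begin{itemize}
\item a Morse function $\mu\colon C\to[0,1]$ with $\mu^{-1}(0)=N$ and
  $\mu^{-1}(1)=N'$, which has no critical points on $\partial C$ and is the
  projection near the side boundary;
\item a function $\chi$ on $C$ equal to $1$ near the critical points of $\mu$
  and to $0$ near $\partial C$;
\item a compactly supported function $\varphi\colon D\to[0,1]$ which equals $1$
  near the closure of $D'$ and has no critical values in $(0,1)$.
\end{itemize}
Replace the coordinate neighborhood by the part of
\[
  \bigl\{(x,z,y)\in D\times C\times\R^{r-1}\ :\ \mu(z)+\chi(z)|y|^2=\varphi(x)\bigr\}
\]
where $y$ is small, again with $F=x$ and $h'=y$. Where $\varphi=0$, and near the
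side boundary, this is the old neighborhood. Where $\varphi=1$, it is the same
product with $N'$ in place of $N$. For small $y$ the left side of the equation is
a Morse function of $d+1$ variables. Its critical points lie in $\{y=0\}$, and
its critical values are regular values of $\varphi$. Hence the set is a manifold
on which $y$ is a submersion. The map $F$ is singular only at these critical
points. Taking $\varphi$ as a coordinate on $D$, we see that they are folds.
\end{proof}

\begin{lemma}\label{l:levels}
After a small perturbation of $F$ away from the core, for every $x\in X$ there is
a number $c\in(0,\eta)$ such that $(x,c)$ is a regular value of $G$.
\end{lemma}

\begin{proof}
Let $n=\dim X$, choose distinct $e_0,\dots,e_n\in(0,\eta)$, and put
$g_j=F|V_{e_j}$. The levels are disjoint, so these maps can be perturbed
independently. Make each $g_j$ in turn transverse to the fiber product of
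$g_0,\dots,g_{j-1}$ over $X$. Suppose that $x$ is a critical value of every $g_j$.
The images of the differentials at the corresponding critical points are $n+1$
proper subspaces of $T_xX$, each transverse to the intersection of the preceding
ones. Their intersection has codimension greater than $n$, which is impossible.
So $x$ is a regular value of some $g_j$, and $(x,e_j)$ is a regular value of $G$.
\end{proof}

To apply Lemma~\ref{l:surgery} we must know that certain fibers bound. For this
we use an analogue of the winding number. Given a point of $X\times(0,\eta)$
outside $G(Z)$, join it to the region $s\ll0$ by a path transverse to $G$. The
preimage of the path is a closed manifold of dimension $d-r+1$. Let $\beta$ be
its unoriented cobordism class. Since $X\times(0,\eta)$ deformation retracts to
the region $s\ll0$, which $G(Z)$ misses, $\beta$ does not depend on the path. It
is a locally constant function on the complement of $G(Z)$. The preimage of a
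transverse path between two points of this complement represents the sum of the
values of $\beta$ at its ends.

\begin{definition}
A \emph{cut} is a pair $(U,c)$ of an open set $U\subset X$ and a number
$c\in(0,\eta)$ such that $U\times\{c\}$ is disjoint from $G(Z)$ and $\beta$
vanishes on it. A regular triple is \emph{even} if the regular fibers of the map
$V\to W$ induced by $F$ are null-cobordant.
\end{definition}

Whether $(U,c)$ is a cut depends only on the part of $G$ near the level $c$,
since the paths can be chosen near this level.

\begin{lemma}\label{l:cuts}
An even triple can be changed away from its core so that it has finitely many
cuts $(U_i,c_i)$, with distinct levels $c_i$, such that the sets $U_i$ cover $X$.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{l:levels}. Let $L\supset F(Z)$ be the product of $W$ and a closed
ball about $0$ in $\R^r$, and put $U_0=X\setminus L$. Then $(U_0,c)$ is a cut for
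every $c$. Indeed, if $r\ge2$, any point of $U_0$ can be joined to the region
$s\ll0$ within $U_0$. If $r=1$, the same holds for the lower component of $U_0$.
On the upper component, a generic path parallel to the $s$-axis shows that
$\beta$ is the class of a regular fiber of $V_c\to W$. This class is zero because
the triple is even.

For each $x\in L$ the proper map $G$ is a trivial bundle over the product of a
ball about $x$ and some interval. By compactness we find finitely many balls
$D_i$ with centers $x_i$, smaller concentric balls $U_i$ covering $L$, and
intervals $[a_i,b_i]\subset(0,\eta)$, such that $G$ is a trivial bundle near
$D_i\times[a_i,b_i]$. Call its fiber $P_i$; it is closed and possibly empty.
Shrink the intervals to make them pairwise disjoint. Choose $c_i\in(a_i,b_i)$,
and choose $c_0$ outside all the intervals.

Join $x_i$ to the region $s\ll0$ by a path $\gamma_i$ in $X$ transverse to
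$F|V_{b_i}$. Its preimage in $V_{b_i}$ is a compact manifold $Q_i$ with boundary
$P_i$. Apply Lemma~\ref{l:surgery} to $U_i\subset D_i$ with
\[
   N=P_i\times[a_i,b_i],\qquad N'=Q_i\sqcup Q_i .
\]
The union $N\cup N'$ is the double of $Q_i$, so it bounds. Over $U_i$ choose
$u<c_i$ on the copy of $Q_i$ attached at $a_i$, and $u>c_i$ on the copy attached
at $b_i$. Now $G(Z)$ misses $U_i\times\{c_i\}$. The path which goes from
$(x_i,c_i)$ to $(x_i,b_i)$ and then follows $\gamma_i\times\{b_i\}$ has as its
preimage the double of $Q_i$. Hence $\beta(x_i,c_i)=0$, and $(U_i,c_i)$ is a cut.
The intervals are disjoint and miss $c_0$, so no surgery disturbs another surgery
or another cut.
\end{proof}

\section{Destabilization argument}\label{s:destab}

\begin{theorem}\label{t:destab}
The suspension $\Sigma\colon B_{r-1}(W)\to B_r(W)$ is an isomorphism for every
$r\ge1$.
\end{theorem}

We first explain why it is enough to consider even triples. For a closed
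$d$-manifold $N$, let $\omega_N\in B_{r-1}(W)$ be the $(r-1)$-fold suspension of
the projection $W\times N\to W$. Then $2\omega_N=0$. This is trivial if $d<0$. If
$d\ge0$, view $N\times[0,1]$ as a cobordism from $N\sqcup N$ to the empty set, and
multiply a Morse function on it by $\id_W$; the result has only folds. Any
regular triple becomes even when we add $\Sigma\omega_N$, where $N$ is a regular
fiber of $V\to W$.

\begin{lemma}\label{l:surj}
The homomorphism $\Sigma$ is surjective.
\end{lemma}

\begin{proof}
If $\alpha+\Sigma\omega_N=\Sigma\alpha'$, then $\alpha=\Sigma(\alpha'+\omega_N)$.
So it suffices to treat an even triple $(M,F,h)$. Take cuts $(U_i,c_i)$ as in
Lemma~\ref{l:cuts}, renumbered so that $c_1<\dots<c_\ell$, and a partition of
unity with $\supp\lambda_i\subset U_i$. Put
\[
   \rho_j=\sum_{i\le j}\lambda_i-\sum_{i>j}\lambda_i,\qquad\text{so that}\qquad
   -1=\rho_0\le\rho_1\le\dots\le\rho_\ell=1 .
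\]

\smallskip\noindent\emph{Step 1: general position.}
Given a function $\eps\colon X\to(-1,1)$, call a point $x\in X$ \emph{downward} if
for some $j$ we have $\rho_j(x)=\eps(x)$ and $d(\rho_j-\eps)_x$ is a non-positive
multiple of $ds$. We choose $\eps$ so that $F(Z)$ contains only finitely many
downward points, and all of them are regular values of $F|\Int Z$.

To do so, embed $X$ in a bounded region of a Euclidean space, and let $E$ be the
vector space of affine functions on that space. These functions realize every
$1$-jet at every point of $X$. Therefore
\[
   \Gamma_j=\bigl\{(x,\eps)\in X\times E\ :\ \rho_j(x)=\eps(x),\ \
   d(\rho_j-\eps)_x\in\R\,ds\bigr\}
\]
is an affine bundle over $X$, and $\dim\Gamma_j=\dim E$. The part of $\Gamma_j$
over the critical values of $F|\Int Z$ has measure zero, and so does its image in
$E$. Take a small $\eps$ which avoids these images and is a regular value of all
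the projections $\Gamma_j\to E$. Then the downward points form a closed discrete
set of regular values, as required.

\smallskip\noindent\emph{Step 2: surgery over the downward points.}
Let $p\in F(Z)$ be downward. Call the level $c_i$ \emph{active} at $p$ if
$p\in\supp\lambda_i$. For consecutive active levels $c_i<c_j$, the closed manifold
\[
   N=G^{-1}(\{p\}\times[c_i,c_j])
\]
represents $\beta(p,c_i)+\beta(p,c_j)=0$. Choose a ball $D\subset U_i\cap U_j$
about $p$ which misses $\supp\lambda_k$ for $i<k<j$ and is so small that
$G^{-1}(D\times[c_i,c_j])=D\times N$. If $N$ is not empty, apply
Lemma~\ref{l:surgery} with $N'=\emptyset$.

Do this simultaneously for all $p$ and all consecutive active levels, using
disjoint balls for different points. The set $F(Z)$ does not grow, and $G(Z)$
still misses every set $\supp\lambda_i\times\{c_i\}$. In addition, at each point
of $Z$ over a downward point $p$, the value of $u$ is now either above all the
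levels active at $p$ or below all of them.

\smallskip\noindent\emph{Step 3: the new function.}
Delete from $M$ the closed sets $\{u=c_i\}\cap F^{-1}(\supp\lambda_i)$. They are
disjoint from $\{h'=0\}$. On what remains, put
\[
   u^*=\sum_{i=1}^{\ell}(\lambda_i\circ F)\,\sign(u-c_i)\;-\;\eps\circ F .
\]
Near a point where $u=c_i$ the $i$-th term vanishes identically. Hence $u^*$ is
smooth, and near every point it equals $(\rho_j-\eps)\circ F$ for some $j$. It is
negative where $u<0$ and positive where $u>\eta$. So the zero sets of the homotopy
$(h',(1-\tau)u+\tau u^*)$ stay in $Z$, and we may replace $u$ by $u^*$. Let
$V^*\subset Z$ be the new core. By Step~2, at points of $Z$ over a downward point
we have $u^*=\pm1-\eps\circ F\neq0$. Thus $F(V^*)$ contains no downward points.

\smallskip\noindent\emph{Step 4: the vector field.}
Let $x\in F(V^*)$. All the functions $\rho_j$ with $\rho_j(x)=\eps(x)$ have the
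same differential at $x$, because the difference of any two of them has constant
sign and vanishes at $x$. Since $x$ is not downward, there is a vector $\xi$ at
$x$ with
\[
   ds(\xi)=1,\qquad d(\rho_j-\eps)(\xi)>0\quad\text{for all $j$ with }
   \rho_j(x)=\eps(x).
\]
Extend $\xi$ to a local vector field with $ds(\xi)=1$. The conditions persist near
$x$, and they are convex in $\xi$. A partition of unity therefore gives a field
$\xi$ on $X$ which satisfies them along $F(V^*)$, has $ds(\xi)=1$ everywhere, and
equals $\partial_s$ outside a compact set. By Lemma~\ref{l:compr}, the class of
$(M,F,(h',u^*))$ is a suspension.
\end{proof}

\begin{lemma}\label{l:inj}
The homomorphism $\Sigma$ is injective.
\end{lemma}

\begin{proof}
Let $(M,F,h)$ be a regular cobordism between the suspensions of two regular
$(r-1)$-framed maps. By adding the product cobordism on $\Sigma\omega_N$ we make
the regular fibers of $V\to W\times[0,1]$ null-cobordant. This adds $\omega_N$ to
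both maps, which is harmless since $2\omega_N=0$.

We now carry out the construction of Lemma~\ref{l:surj} with
$X=W\times[0,1]\times\R^r$, and check that it is standard near the boundary. Let
$X_\delta$ be the open $\delta$-collar of $\partial X$, where $\delta$ is so small
that the triple is a product over $X_{4\delta}$. There it is also a suspension, so
$u=s\circ F$.

In Lemma~\ref{l:levels} the maps $g_j$ have disjoint images over $X_{4\delta}$.
Hence no perturbation is needed over $X_{3\delta}$.

In Lemma~\ref{l:cuts} we add the two sets
\[
   U_+=X_{3\delta}\cap\{s>\eta/3\},\qquad U_-=X_{3\delta}\cap\{s<2\eta/3\},
\]
with levels $c_+<\eta/3$ and $c_->2\eta/3$. They are cuts without any surgery:
$G(Z)$ misses $U_\pm\times\{c_\pm\}$ because $u=s\circ F$, and $\beta$ vanishes
there because each component of $U_\pm$ meets $U_0$. It remains to cover
$X\setminus X_{3\delta}$. So we may remove the closure of $X_{2\delta}$ from
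$U_0$, take the balls $D_i$ disjoint from $X_{2\delta}$, and take the intervals
$[a_i,b_i]$ disjoint from $\{c_+,c_-\}$.

Over $X_{2\delta}$ only $\lambda_+$ and $\lambda_-$ can be nonzero. Choose them so
that near the closure of $X_\delta$ we have $\lambda_+-\lambda_-=g(s)$, where $g$
increases from $-1$ to $1$ and $g'>0$ wherever $|g|<1$. There each $\rho_j$ equals
$-1$, $g(s)$ or $1$. Hence, if $\eps$ is $C^1$-small, $F(Z)$ has no downward
points in the closure of $X_\delta$. Multiply the small generic $\eps$ of Step~1
by a fixed function which is $0$ near $\partial X$ and $1$ outside $X_\delta$.
The conclusion of Step~1 still holds, and the surgeries of Step~2 take place away
from the boundary.

Near the boundary we now have $u^*=g(s\circ F)$, and in Step~4 we take
$\xi=\partial_s$ there. The proof of Lemma~\ref{l:compr} produces an
$(r-1)$-framed $\J$-map $(M',F',h')$ to $W\times[0,1]$. Near the boundary the
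isotopy $\Phi_\tau$ is the identity and $M'$ is a level set of $s\circ F$.
Therefore $(M',F',h')$ is a cobordism between the two given maps.
\end{proof}

This proves Theorem~\ref{t:destab}.

\begin{proof}[Proof of the Main Theorem]
Theorem~\ref{t:destab} and Proposition~\ref{p:PT} give isomorphisms of monoids
\[
   B_0(W)\cong\colim_r B_r(W)\cong[W,\Omega^\infty\B_\J].
\]
The last monoid is a group. Hence $B_0(W)$ is a group, and it coincides with its
Grothendieck group $B(W;\J)$.
\end{proof}

\section{An application}\label{s:app}

The proof gives a geometric construction of inverses, which extends the one found
by Sz\H ucs \cite{Sz} for $d<0$. Let $f\colon V\to W$ be a $\J$-map of closed
manifolds, and let $u$ be the last coordinate of $V\times\R$. The sum of the two
triples $(V\times\R,f\times\id_\R,\pm u)$ is cobordant to
$(V\times\R,f\times\id_\R,u^2-1)$. This triple is null-cobordant, as the homotopy
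from $u^2-1$ to $u^2+1$ shows. Thus the construction of Lemma~\ref{l:surj},
applied to $(V\times\R,f\times\id_\R,-u)$, yields a $\J$-map representing $-[f]$.

\end{document}
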